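\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,esint,fullpage,hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\oH}{\overline{H}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\ip}[2]{\left\langle #1,#2\right\rangle}
\newcommand{\ddt}{\frac{d}{dt}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\tr}{tr}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}
\title{Sharp nonlocal estimates for the Volume Preserving Mean Curvature Flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
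We show that a closed immersed solution of the Volume Preserving Mean Curvature Flow (VPMCF) in $\R^{n+1}$ with non-zero enclosed volume never leaves a fixed ball. For its averaged mean curvature $\oH$ we compute $\int_0^t\oH^2$ up to an error which is bounded independently of $t$. Solutions with zero volume are shown to have finite life-span. At a type I singularity, $\oH$ remains bounded unless the area tends to zero. We apply these estimates to blowups and to the asymptotics of arbitrary immortal solutions.
\end{abstract}
\maketitle

\section{Introduction}

How much of the theory of the Mean Curvature Flow (MCF) survives under a volume constraint depends on the size of a single function of time, the Lagrange parameter $\oH$. Lambert and M\"ader-Baumdicker \cite{LM} proved that $\oH$ is square integrable on bounded time intervals if the enclosed volume is non-zero, and concluded that finite time singularities are modelled on MCF. In this paper we determine the exact growth of the $L^2$ norm of $\oH$ and show that the flow remains in a bounded region. At type I singularities we pass from $L^2$ to $L^\infty$. The results hold in every dimension and need no embeddedness, convexity or symmetry.

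Let $M^n$, $n\geq1$, be a closed oriented manifold, not necessarily connected. Smooth immersions $X:M^n\times[0,T)\to\R^{n+1}$ with unit normal $\nu$ and mean curvature $H$ move by the Volume Preserving Mean Curvature Flow (VPMCF) if
\[
\partial_tX=(\oH-H)\nu,\qquad \oH(t)=\fint_{M_t}H\,d\mu .
\]
Here $M_t$ is the immersed hypersurface at time $t$, and $H>0$ on a sphere with its outer normal. The area $|M_t|$ does not increase, and the signed volume $\frac1{n+1}\int_{M_t}\ip X\nu d\mu$ has a constant value $V_0$.

We recall what is known. The flow goes back to Gage \cite{Gage} and Huisken \cite{Huisken}, who treated convex initial data. For general immersions with $V_0\neq0$, it is shown in \cite[Proposition 7, Corollary 8]{LM} that
\begin{equation}\label{eq:old}
\diam(M_t)\leq C(1+t)e^{c\sqrt t},\qquad \int_0^t\oH^2d\tau\leq C(1+t^2)e^{c\sqrt t},
\end{equation}
and the authors ask whether the second bound can be made linear. For weak flows of \emph{sets}, $L^2$ bounds on the multiplier go back to Bronsard and Stoth \cite{BS} and to Mugnai, Seis and Spadaro \cite{MSS}. In that setting a bound $C(1+t)$ is known from work of Julin and Niinikoski \cite{JN}; see also \cite{Julin}, where the flow is confined to a ball whose radius depends on time. Flat flows of sets in $\R^2$ and $\R^3$ converge to unions of balls \cite{JMPS,JMOS}. Those proofs rest on quantitative forms of Alexandrov's theorem, which fails for immersions.

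A pointwise bound on $\oH$ amounts to a bound on $\int H\,d\mu$ on every time slice. For curves this integral is topological. In higher dimensions such bounds are delicate even for MCF. Gianniotis and Haslhofer \cite{GH} obtained integral curvature bounds on time slices for two-convex flows, and Huang and Jiang \cite{HJ} bounded the $L^1$ norm of the second fundamental form $A$ for embedded surfaces in $\R^3$. Gianniotis and Leskas \cite{GL} proved an $L^1$ curvature bound for type I Ricci flows. As for $V_0=0$, Escher and Ito \cite{EI} gave conditions on the enclosed area which force a curve to become singular, and Cernomazov \cite{Cern} found homothetically shrinking curves with $V_0=0$.

We now describe the results, section by section. The main result of Section~\ref{sec:L2} is Theorem~\ref{thm:main}, which replaces \eqref{eq:old} by the following:
\begin{center}
\emph{If $V_0\neq0$, then there is $C=C(n,|M_0|,|V_0|,\diam M_0)$ such that\\ the whole flow lies in one ball of radius $C$ and, for all $t<T$,}
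\[
\left|\int_0^t\oH^2d\tau-\frac{n^2}{(n+1)^2V_0^2}\int_0^t|M_\tau|^2d\tau\right|\leq C .
\]
\end{center}
In particular the growth is linear, with the best possible slope. The proof uses quantities which the flow conserves up to an error controlled by the loss of area. It starts from a Michael--Simon type inequality for $H$ minus a constant (Proposition~\ref{prop:static}). With $\omega_n$ the volume of the unit ball of $\R^n$, this inequality also gives:
\begin{center}
\emph{If $V_0=0$, then $T\leq\frac{(n+1)^2}{2n}\big(|M_0|/\omega_n\big)^{2/n}$.}
\end{center}

In Section~\ref{sec:sing} we extend the blowup theorem \cite[Theorem 10]{LM} to infinite time, and to flows with $V_0=0$ whose enclosed region does not disappear. The main result of that section is Theorem~\ref{thm:typeI}:
\begin{center}
\emph{At a type I singularity either $|M_t|\to0$, which forces $V_0=0$,\\ or $\sup_{t<T}|\oH(t)|<\infty$.}
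\end{center}
For $n\geq2$ we bound $\int_{M_t}|A|\,d\mu$, by adapting the covering method of Naber and Valtorta \cite{NV}. Blowups of any multiplicity are allowed.

Section~\ref{sec:long} concerns the ratio $\mathcal I(M_t)=\frac{n+1}n\oH V_0/|M_t|$ of \cite{LM}. If $T=\infty$, $V_0\neq0$ and the diameter is bounded, then \cite[Theorem 16]{LM} gives a sequence of times along which $\mathcal I$ tends to $0$ or to $1$. We remove the last two hypotheses and the first alternative:
\begin{center}
\emph{Every solution with $T=\infty$ satisfies $\int_0^\infty(\mathcal I(M_t)-1)^2dt<\infty$.\\ It subconverges, without translations, to weak constant mean curvature\\ hypersurfaces, and its centre of mass converges.}
\end{center}

Two questions about type II singularities with $n\geq2$ remain open here. We do not prove that $\oH$ is bounded at such a singularity. We also do not prove that $\oH\in L^2$ in the degenerate case where $V_0=0$ and the enclosed region disappears while the area does not.

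\section{Notation}\label{sec:notation}

Areas and integrals are counted with multiplicity, $\mu_t$ is the area measure of $M_t$ in $\R^{n+1}$, and diameters are extrinsic. We put
\[
v=\oH-H,\qquad \cD(t)=\int_{M_t}v^2d\mu .
\]
Since $\partial_t\,d\mu=vH\,d\mu$, we have $\ddt|M_t|=-\cD$ and so $\int_0^T\cD\,dt\leq|M_0|$.

Let $u_t:\R^{n+1}\setminus M_t\to\mathbb Z$ be the winding number of $M_t$. It vanishes on the unbounded component of the complement. For smooth vector fields $\xi$ and functions $\phi$,
\begin{equation}\label{eq:winding}
\int u_t\Div\xi\,dx=\int_{M_t}\ip\xi\nu d\mu,\qquad \ddt\int u_t\phi\,dx=\int_{M_t}v\phi\,d\mu .
\end{equation}
Thus $V_0=\int u_t\,dx$, and the total variation of $u_t$ is at most $|M_t|$. As $u_t$ is integer valued, the Sobolev inequality gives
\begin{equation}\label{eq:iso}
|V_0|\leq\|u_t\|_{L^1}\leq\int|u_t|^{\frac{n+1}n}dx\leq C(n)|M_t|^{\frac{n+1}n}.
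\end{equation}
The divergence theorem $\int\Div_M\xi\,d\mu=\int H\ip\xi\nu d\mu$ becomes
\begin{equation}\label{eq:first}
\oH\int u_t\Div\xi\,dx=\int_{M_t}\Div_M\xi\,d\mu+\int_{M_t}v\ip\xi\nu d\mu .
\end{equation}
With $\Phi_{x,t_0}=(4\pi(t_0-t))^{-n/2}e^{-|X-x|^2/4(t_0-t)}$ and any $\psi>0$ satisfying $\psi'=-\frac12\oH^2\psi$, the monotonicity formula \cite[Proposition 9]{LM} implies
\begin{equation}\label{eq:mono}
\ddt\left(\psi\int_{M_t}\Phi_{x,t_0}d\mu\right)\leq-\frac\psi2\int_{M_t}\left(H-\frac{\ip{X-x}\nu}{2(t_0-t)}\right)^2\Phi_{x,t_0}d\mu .
\end{equation}
If $N$ is a connected component of $M$, we write $N_t$, $u^N_t$ and $V^N(t)$ for the corresponding hypersurface, winding number and signed volume. Formulas \eqref{eq:winding}--\eqref{eq:mono} also hold for these, with $\oH$ still the average over all of $M_t$.

\section{Uniform diameter bounds and the growth of the Lagrange parameter}\label{sec:L2}

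We first construct a vector field which has divergence one on the enclosed region and whose size does not depend on the diameter.

\begin{lemma}\label{lem:potential}
Let $F\subset\R^n$ be bounded, open and non-empty, and let $\ell=\frac1n(|F|/\omega_n)^{1/n}$. Then there is a convex $\ell$-Lipschitz function $\phi:\R^n\to\R$ which is smooth on $F$ and satisfies $\Delta\phi=1$ there.
\end{lemma}

\begin{proof}
By the theorems of Brenier and McCann \cite[Theorems 2.12 and 4.8]{Villani}, there is a convex $\ell$-Lipschitz function $f_0$ on $\R^n$ whose gradient transports the uniform probability measure on $F$ to that on $B_\ell$. Its Alexandrov Hessian has determinant $|B_\ell|/|F|=n^{-n}$ almost everywhere on $F$. By convexity and the arithmetic--geometric mean inequality, $\Delta f_0\geq1$ on $F$ in the sense of distributions.

Let $\mathcal S$ be the set of continuous functions $f\geq f_0$ with $\Delta f\leq1$ on $\R^n$ in the sense of distributions. It contains the convolution of $f_0$ with an even mollifier of sufficiently large radius. Put $\phi=\inf_{f\in\mathcal S}f$. If $f\in\mathcal S$ and $h\in\R^n$, then $f(\cdot+h)+\ell|h|\in\mathcal S$. Hence $\phi$ is $\ell$-Lipschitz. The mean value inequality for $f-|x|^2/2n$ passes to the infimum, so $\phi\in\mathcal S$. As $f_0$ is convex, $\frac12(\phi(\cdot+h)+\phi(\cdot-h))$ also belongs to $\mathcal S$, and is therefore at least $\phi$. Thus $\phi$ is convex.

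Finally, let $B$ be a ball with $\overline B\subset F$, and solve $\Delta g=1$ in $B$, $g=\phi$ on $\partial B$. The maximum principle gives $f_0\leq g\leq\phi$ in $B$. Replacing $\phi$ by $g$ in $B$ produces an element of $\mathcal S$, so $\phi=g$ in $B$.
\end{proof}

We apply this to a shadow of the hypersurface. Projections are also used to prove Michael--Simon inequalities by De Philippis and Pigati \cite{DPP}, following an idea of Almgren.

\begin{proposition}\label{prop:static}
Let $\Sigma$ be a closed oriented immersed hypersurface in $\R^{n+1}$ with signed volume $V$, and let $c_n=n^{-1}\omega_n^{-1/n}$. For every $h\in\R$,
\[
\frac{|\Sigma|}{n+1}-c_n|\Sigma|^{\frac1n}\int_\Sigma|H-h|\,d\mu\ \leq\ hV\ \leq\ |\Sigma|+c_n|\Sigma|^{\frac1n}\int_\Sigma|H-h|\,d\mu .
\]
\end{proposition}

\begin{proof}
Choose a coordinate vector $e$ with $\int_\Sigma\ip\nu e^2d\mu\geq|\Sigma|/(n+1)$, and let $\pi$ be the orthogonal projection onto $e^\perp$. The compact set $\pi(\Sigma)$ has measure at most $\int_\Sigma|\ip\nu e|\,d\mu<|\Sigma|$, so it has a bounded open neighbourhood $F\subset e^\perp$ with $|F|\leq|\Sigma|$. Take $\phi$ from Lemma~\ref{lem:potential} and let $\xi=D(\phi\circ\pi)$. Then $|\xi|\leq c_n|\Sigma|^{1/n}$.

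On $\pi^{-1}(F)$ the matrix $D\xi$ is smooth, symmetric and non-negative. It has trace one and annihilates $e$. Hence $0\leq D\xi(\nu,\nu)\leq|\pi\nu|^2$, that is,
\[
\ip\nu e^2\leq\Div_\Sigma\xi\leq1 .
\]
The winding number vanishes on any line which misses $\Sigma$. Its support is therefore a compact subset of $\pi^{-1}(F)$, where $\Div\xi=1$. By \eqref{eq:winding}, $\int_\Sigma\ip\xi\nu d\mu=V$, and so
\[
hV=\int_\Sigma\Div_\Sigma\xi\,d\mu-\int_\Sigma(H-h)\ip\xi\nu d\mu .
\]
Both inequalities follow.
\end{proof}

\begin{cor}\label{cor:linear}
Let $M_t$, $t\in[0,T)$, be a closed VPMCF.
\begin{enumerate}[label=\alph*)]
\item If $V_0\neq0$, then for $0\leq s<t<T$,
\[
\int_s^t\oH^2d\tau\leq\frac{2|M_0|^2}{V_0^2}\left(t-s+c_n^2|M_0|^{\frac2n}\right).
\]
\item If $\oH V_0\leq0$ on $[0,T)$, in particular if $V_0=0$, then $T\leq\frac{(n+1)^2}{2n}(|M_0|/\omega_n)^{2/n}$.
\end{enumerate}
\end{cor}

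\begin{proof}
Take $h=\oH$ and use $\int|v|\,d\mu\leq\sqrt{|M_t|\cD}$. This gives $\oH^2V_0^2\leq2|M_0|^2+2c_n^2|M_0|^{1+2/n}\cD$, and a) follows by integration. In case b) the lower bound gives $\cD\geq((n+1)c_n)^{-2}|M_t|^{1-2/n}$. Hence $\ddt|M_t|^{2/n}\leq-2n(n+1)^{-2}\omega_n^{2/n}$.
\end{proof}

Until the end of the proof of Theorem~\ref{thm:main} we assume $V_0\neq0$, and all constants depend only on $n$, $|M_0|$, $|V_0|$ and $\diam M_0$. We place the origin on $M_0$ and define
\[
\lambda(t)=\frac{n|M_t|}{(n+1)V_0},\qquad R(t)=\max_M|X(\cdot,t)| .
\]
At a maximum point of $|X|$ we have $H\ip X\nu\geq0$. So $R'\leq|\oH|$ almost everywhere, and Corollary~\ref{cor:linear} gives
\begin{equation}\label{eq:R}
R(t)\leq R(s)+C(1+t-s)\qquad\text{for }s\leq t .
\end{equation}
The first part of the next lemma is a variant of the clearing out argument in \cite[Proposition 15]{LM}.

\begin{lemma}\label{lem:components}
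There is $\theta>0$ such that every component $N$ satisfies $|N_t|\geq\theta$ whenever $t+1<T$, and $\diam N_t\leq C$ for all $t<T$. Moreover,
\begin{equation}\label{eq:close}
|\oH-\lambda|\leq C\sqrt\cD,\qquad\left|\lambda V^N-\frac n{n+1}|N_t|\right|\leq C\sqrt\cD .
\end{equation}
\end{lemma}

\begin{proof}
Let $1\leq t<T$ and $x\in N_t$. The Gaussian density of $N$ at $(x,t)$ is at least one. By \eqref{eq:mono} and Corollary~\ref{cor:linear},
\[
\int_{N_{t-1}}e^{-|X-x|^2/4}d\mu\geq\theta
\]
for a constant $\theta>0$. In particular $|N_{t-1}|\geq\theta$. For a unit vector $e$, the set $I=\{\ip xe:x\in N_t\}$ is an interval, and each $a\in I$ satisfies $\int_{N_{t-1}}e^{-(\ip Xe-a)^2/4}d\mu\geq\theta$. Integrating in $a$ gives $\theta|I|\leq\sqrt{4\pi}|M_0|$. This bounds the diameter for $t\geq1$. For $t\leq1$ we use \eqref{eq:R}.

Now choose $y\in N_t$ and apply \eqref{eq:first} on $N$ with $\xi=x-y$:
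\[
\left|(n+1)\oH V^N-n|N_t|\right|\leq C\int_{N_t}|v|\,d\mu .
\]
Summing over the components gives the first estimate in \eqref{eq:close}. The second then follows, because $|V^N|\leq C$ by \eqref{eq:iso}.
\end{proof}

We still have to prevent the components from drifting. Their velocity is only known to be square integrable in time, which is not enough. The following quantities, dynamic analogues of the balancing formulas for constant mean curvature \cite{KKS}, have an error which is quadratic in the velocity.

\begin{lemma}\label{lem:conservation}
Let $N$ be a component of $M$, or $M$ itself. For smooth $\phi:\R^{n+1}\to\R$ put
\[
\mathcal E^N_\phi(t)=\int_{N_t}\phi\,d\mu-\lambda(t)\int u^N_t\phi\,dx .
\]
Then
\[
\left|\ddt\mathcal E^N_\phi-\int_{N_t}v\ip{D\phi}\nu d\mu\right|\leq C\,\cD\sup_{B_{R(t)}}|\phi| .
\]
If $\phi$ is linear, then the integral on the left vanishes.
\end{lemma}

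\begin{proof}
By \eqref{eq:winding} and $H=\oH-v$,
\[
\ddt\mathcal E^N_\phi=\int_{N_t}v\ip{D\phi}\nu d\mu+\int_{N_t}\phi\,v\,(\oH-\lambda-v)\,d\mu-\lambda'\int u_t^N\phi\,dx .
\]
The estimate follows from \eqref{eq:close}, \eqref{eq:iso} and $|\lambda'|\leq C\cD$. The last claim holds because $\int_{N_t}\nu\,d\mu=\int_{N_t}H\nu\,d\mu=0$.
\end{proof}

\begin{theorem}\label{thm:main}
Let $M_t$, $t\in[0,T)$, $T\leq\infty$, be a closed VPMCF with $V_0\neq0$ and $0\in M_0$. There is $C=C(n,|M_0|,|V_0|,\diam M_0)$ such that for all $t<T$ we have $M_t\subset B_C(0)$ and
\[
\int_0^t(\oH-\lambda)^2d\tau+\left|\int_0^t(\oH-\lambda)\,d\tau\right|+\left|\int_0^t(\oH^2-\lambda^2)\,d\tau\right|\leq C .
\]
In particular $\int_0^t\oH^2d\tau\leq\lambda(0)^2\,t+C$.
\end{theorem}

\begin{proof}
For a component $N$ consider the vector and the number
\[
P^N=\int_{N_t}X\,d\mu-\lambda\int u^N_t\,x\,dx,\qquad m^N=|N_t|-\lambda V^N .
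\]
By Lemma~\ref{lem:conservation}, $|P^N(t)|\leq C+C\int_0^t\cD R\,d\tau$. The function $u^N_t$ is supported in the convex hull of $N_t$, and $\diam N_t\leq C$. Hence
\[
|P^N-m^Ny|\leq C\qquad\text{for all }y\in N_t .
\]
By Lemma~\ref{lem:components} there is $\delta>0$ such that $m^N(s)\geq\frac\theta{2(n+1)}$ for every component, provided that $\cD(s)\leq\delta$ and $s+1<T$. At such times $s$ we obtain $R(s)\leq C+C\int_0^s\cD R\,d\tau$.

Let $h=|M_0|/\delta$. If $t\geq h+1$, then $[t-h-1,t-1]$ contains such a time, since $\int_0^T\cD\leq|M_0|$. Applying \eqref{eq:R} from this time, or from $s=0$ if $t<h+1$, we find
\[
R(t)\leq C+C\int_0^t\cD R\,d\tau\qquad\text{for all }t<T .
\]
Gronwall's inequality gives $R(t)\leq Ce^{C|M_0|}$, which is the first claim.

The bound on $\int(\oH-\lambda)^2$ follows from \eqref{eq:close}. Next take $N=M$ and $\phi=\frac12|x|^2$ in Lemma~\ref{lem:conservation}. By \eqref{eq:first},
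\[
\int_{M_t}v\ip X\nu d\mu=(n+1)V_0(\oH-\lambda).
\]
Since $R$, and hence $\mathcal E_\phi^M$, is bounded, so is $G(t)=\int_0^t(\oH-\lambda)\,d\tau$. Finally,
\[
\int_0^t(\oH^2-\lambda^2)\,d\tau=\int_0^t(\oH-\lambda)^2d\tau+2\lambda(t)G(t)-2\int_0^t\lambda'G\,d\tau .
\]
This is bounded because $\lambda$ is bounded and monotone.
\end{proof}

\subsection{Optimality of the estimates}
Any closed immersion of constant mean curvature has $\oH\equiv\lambda(0)$, so the slope in Theorem~\ref{thm:main} cannot be lowered. The next two examples concern the exponent and the hypothesis on the volume.

\begin{example}
Let $M_0$ consist of the unit sphere and $k\geq2$ spheres of radius $\epsilon=k^{-1/n}$ inside it, all with their outer normals. Area, volume and diameter are bounded above and below independently of $k$. The radius $r$ of the small spheres decreases with $r'\geq-n/r$, and the large sphere stays bounded by volume preservation. For $t\leq\epsilon^2/4n$ we therefore have $\epsilon/2\leq r\leq\epsilon$ and $\oH\geq c/\epsilon$. Over this interval $\int|\oH|^qdt\geq c\,\epsilon^{2-q}$. So for $q>2$ there is no $L^q$ estimate in terms of bounds on area, volume and diameter.
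\end{example}

\begin{example}\label{ex:shrinker}
The non-circular shrinkers of \cite{Cern} are closed, locally convex curves with $V_0=0$ which contract homothetically to a point. They form type I singularities with $\oH^2=c/(T-t)$, $c>0$. Thus $\int_0^t\oH^2d\tau$ is a positive multiple of $\log(|M_0|/|M_t|)$, and the blowup does not solve MCF.
\end{example}

\section{Singularities and pointwise bounds on the Lagrange parameter}\label{sec:sing}

\subsection{Blowups at finite and infinite time}
Example~\ref{ex:shrinker} shows that some form of collapse has to be excluded. The unsigned volume $\|u_t\|_{L^1}$ can take the place of $V_0$ here. The test field in the next proof is that of Bronsard and Stoth \cite{BS} (see also \cite{JN}), applied to the winding number.

\begin{theorem}\label{thm:blowup}
Suppose that $\|u_t\|_{L^1}$ does not tend to zero as $t\to T$. This is automatic if $V_0\neq0$, and hence if $T=\infty$. Then $\oH^2\leq C(1+\cD)$ on $[0,T)$ for some constant $C$. For any points $x_i$, times $t_i$ and scales $r_i\to0$, every locally smooth limit of the flows
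\[
M^i_\tau=r_i^{-1}(M_{t_i+r_i^2\tau}-x_i)
\]
is a solution of MCF.
\end{theorem}

\begin{proof}
If $T=\infty$, then $\|u_t\|_{L^1}\geq|V_0|>0$ by Corollary~\ref{cor:linear}. If $T<\infty$, then $u_t$ converges in $L^1$, since \eqref{eq:winding} gives $\|u_t-u_s\|_{L^1}\leq|M_0|\sqrt{|t-s|}$. In both cases $\|u_t\|_{L^1}\geq w>0$ outside a compact time interval, and it suffices to consider such $t$.

Let $\chi$ be an even mollifier of radius $w/(2|M_0|)$ and let $f=\chi*\sign u_t$. Then $\|\chi*u_t-u_t\|_{L^1}\leq w/2$, so $\int u_tf\,dx\geq w/2$. By \eqref{eq:iso}, $f$ and $Df$ are bounded in $L^1\cap L^\infty$ independently of $t$. The gradient $\xi$ of the Newtonian potential of $f$ thus satisfies $\Div\xi=f$ and $|\xi|+|D\xi|\leq C$. Now \eqref{eq:first} gives $|\oH|\leq C(1+\sqrt\cD)$.

The averaged mean curvature $\oH_i$ of $M^i_\tau$ satisfies
\[
\int_{\tau_1}^{\tau_2}\oH_i^2d\tau=\int_{t_i+r_i^2\tau_1}^{t_i+r_i^2\tau_2}\oH^2dt\to0,
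\]
because $\cD\in L^1(0,T)$. The forcing term therefore vanishes in any smooth limit.
\end{proof}

\subsection{Type I singularities}
From now until the end of this section, $T<\infty$ and
\begin{equation}\label{eq:typeI}
|A|\leq\frac K{\sqrt{T-t}}\qquad\text{on }M\times[0,T)
\end{equation}
for some $K\geq1$. No assumption is made on $V_0$. We first show that the growth in Example~\ref{ex:shrinker} is the worst possible.

\begin{lemma}\label{lem:log}
For all $t<T$,
\[
\int_0^t\oH^2d\tau\leq2nK^2+4(2n+1)^2K^4\log\frac{|M_0|}{|M_t|}.
\]
\end{lemma}

\begin{proof}
From $\partial_tH=-\Delta v-|A|^2v$ we get $\oH'=\fint v\,(H^2-|A|^2-\oH H)\,d\mu$. Hence $(T-t)|\oH'|\leq(2n+1)K^2\sqrt{\cD/|M_t|}$, and
\[
\ddt\big((T-t)\oH^2\big)\leq-\tfrac12\oH^2+2(T-t)^2(\oH')^2\leq-\tfrac12\oH^2+2(2n+1)^2K^4\frac{\cD}{|M_t|}.
\]
We integrate and use $T\,\oH(0)^2\leq nK^2$.
\end{proof}

\begin{theorem}\label{thm:typeI}
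Let $M_t$ be a closed VPMCF satisfying \eqref{eq:typeI}. Suppose that $|M_t|$ does not tend to zero, as is the case if $V_0\neq0$. Then $\sup_{t<T}|\oH(t)|<\infty$. If $n\geq2$, then moreover
\[
\sup_{t<T}\int_{M_t}|A|\,d\mu<\infty .
\]
\end{theorem}

For $n=1$ the integral $\int H\,d\mu$ is constant. So let $n\geq2$; it is enough to bound $\int|A|\,d\mu$. We rescale and shift time so that the flow is defined on $[-1,0)$. Constants may now depend on the flow, but never on a time, point or scale within it.

Put $K_1=4\sqrt nK$. Integrating the speed, and applying the usual interior estimates on the intervals $[2t,t]$ (see \cite[Section 4.2]{LM}), we have
\begin{equation}\label{eq:basic}
|X(p,t')-X(p,t)|\leq K_1\sqrt{|t|}\quad(t<t'<0),\qquad|\nabla^jA|\leq C_j|t|^{-\frac{j+1}2}.
\end{equation}
By Lemma~\ref{lem:log} we may take $\psi(t)=\exp(\frac12\int_t^0\oH^2)\in[1,C]$ in \eqref{eq:mono}. The Gaussian areas of the initial immersion are bounded, so \eqref{eq:mono} with $t_0=t+r^2$ gives
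\begin{equation}\label{eq:area}
\mu_t(B_r(x))\leq Cr^n\qquad\text{for all }x,\ r,\ t .
\end{equation}
We define
\[
\Theta(x,r)=\psi(-r^2)\int_{M_{-r^2}}\Phi_{x,0}\,d\mu,\qquad W(x,r)=\Theta(x,2r)-\Theta(x,r).
\]
The function $\Theta$ is continuous and satisfies $0<\Theta\leq E_0$ for a constant $E_0$. For $0<r<r'\leq1$,
\begin{equation}\label{eq:drop}
\Theta(x,r')-\Theta(x,r)\geq\frac12\int_{-r'^2}^{-r^2}\int_{M_t}S_x^2\,\Phi_{x,0}\,d\mu\,dt,\qquad S_x:=H-\frac{\ip{X-x}\nu}{2|t|}.
\end{equation}

\subsection{Flat sheets}
A smooth sheet of an immersion may pass through the singular set of another sheet. We therefore measure flatness one sheet at a time. Let $K_2=4K_1+16K+4n+2$, and fix $\Lambda\geq K_1$ with $\Lambda/2-K_1^2/\Lambda-K_2\geq1$.

\begin{defn}
For $p\in M$ and $r\in(0,1]$, let $U(p,r)$ be the connected component containing $p$ of
\[
\{q\in M:|X(q,-r^2)-X(p,-r^2)|<2\Lambda r\}.
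\]
We call $p$ \emph{flat at scale $r$} if $|A|(\cdot,-r^2)\leq1/(\Lambda r)$ on $U(p,r)$.
\end{defn}

\begin{lemma}\label{lem:flat}
If $p$ is flat at scale $r$, then $|A|(p,t)\leq1/r$ for all $t\in[-r^2,0)$.
\end{lemma}

\begin{proof}
We may assume $r=1$ and $X(p,-1)=0$. By \cite{Huisken},
\[
(\partial_t-\Delta)|A|^2=-2|\nabla A|^2+2|A|^4-2\oH\tr A^3 .
\]
Where $A\neq0$, Kato's inequality gives $(\partial_t-\Delta)|A|\leq K_1|t|^{-1/2}|A|^2$. There $f=1/|A|$ satisfies
\[
(\partial_t-\Delta)f=-f^2(\partial_t-\Delta)|A|-2|A||\nabla f|^2\geq-\frac{K_1+2K|\nabla f|^2}{\sqrt{|t|}} .
\]
Consider the barrier
\[
b=\frac\Lambda2-\frac{|X|^2}\Lambda-K_2\big(1-\sqrt{|t|}\big).
\]
Where $b>0$ we have $|X|\leq\Lambda$ and $|\nabla b|\leq2$. Since $(\partial_t-\Delta)|X|^2=2\oH\ip X\nu-2n$, we also have $(\partial_t-\Delta)b\leq(K_1+2n-K_2/2)|t|^{-1/2}$ there.

We claim that $b|A|<1$ on $\overline U\times[-1,0)$, where $U=U(p,1)$. This holds at $t=-1$. It holds on $\partial U$, where $|X|\geq2\Lambda-K_1\geq\Lambda$ and so $b<0$. At a first point with $b|A|=1$ we would have $f=b>0$, $\nabla f=\nabla b$ and $(\partial_t-\Delta)(f-b)\leq0$. But the above inequalities give $(\partial_t-\Delta)(f-b)\geq|t|^{-1/2}$ at such a point. This proves the claim. Finally, $b(p,t)\geq1$ by \eqref{eq:basic} and the choice of $\Lambda$.
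\end{proof}

Fix the time $t_*=-r_*^2$ at which $\int|A|\,d\mu$ is to be estimated. No constant below depends on $t_*$. For $p\in M$ let
\[
y_p=X(p,t_*),\qquad r_p=\max\big(\{r_*\}\cup\{r\in[r_*,1]:p\text{ is flat at scale }r\}\big).
\]
The maximum exists, because failure of flatness is witnessed by a path and is thus an open condition on $r$. The point $p$ is not flat at any scale in $(r_p,1]$. By Lemma~\ref{lem:flat} and \eqref{eq:typeI},
\begin{equation}\label{eq:rp}
|A|(p,t_*)\leq K/r_p .
\end{equation}

\subsection{Density estimates and a packing bound}
The next three lemmas play the roles of the best approximation, packing and splitting statements in \cite{NV}.

\begin{lemma}\label{lem:approx}
If $r_p<r\leq\frac12$, then there is an affine $(n-1)$-plane $L$ such that
\[
\dist(z,L)^2\leq Cr^2\big(W(y_p,r)+W(z,r)\big)\qquad\text{for all }z\in B_r(y_p).
\]
\end{lemma}

\begin{proof}
Rescale so that $r=1$ and $y_p=0$. Let $B=B_{2\Lambda+4K_1+2}(0)$ and consider the non-negative quadratic form
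\[
Q(e)=\int_{-4}^{-1}\int_{M_t\cap B}\ip e\nu^2d\mu\,dt .
\]
There is $q\in U(p,1)$ with $|A|(q,-1)>1/\Lambda$. Follow a geodesic from $q$ in the direction of the principal curvature of largest modulus. By \eqref{eq:basic}, after a short fixed distance we reach $q'$ with $c\leq|\nu(q')-\nu(q)|\leq1$ at time $-1$. For any unit vector $e$ in the span of these two normals, $|\ip e\nu|\geq c$ at $q$ or at $q'$. Both $\nabla\nu$ and $\partial_t\nu=\nabla H$ are bounded, so $|\ip e\nu|\geq c/2$ on a backward space-time neighbourhood of fixed size. Hence $Q(e)\geq c$. It follows that $Q$ has two eigenvalues which are at least $c$. Let $L$ be the orthogonal complement of two corresponding eigenvectors. Then $Q(z)\geq c\dist(z,L)^2$.

On the other hand, $\ip z\nu=2|t|(S_z-S_0)$. For $|z|<1$, the kernels $\Phi_{z,0}$ and $\Phi_{0,0}$ are bounded below on $B\times[-4,-1]$. So \eqref{eq:drop} gives $Q(z)\leq C(W(0,1)+W(z,1))$.
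\end{proof}

We use the discrete Reifenberg theorem of \cite{NV} in the form due to Mi\'skiewicz \cite[Theorem 1.1, with $q=2$]{Mis}. Let $k=n-1$, let $B_{\sigma_j}(y_j)\subset B_{2\ell}(z)$ be disjoint balls, and put $\mathfrak n=\sum\sigma_j^k\delta_{y_j}$. Let
\[
\beta^2(y,s)=\inf_L\ s^{-k-2}\int_{B_s(y)}\dist(\cdot,L)^2d\mathfrak n ,
\]
where $L$ ranges over affine $k$-planes. Suppose that every ball $B_\varrho(z')\subset B_{2\ell}(z)$ satisfies
\begin{equation}\label{eq:reif}
\int_{B_\varrho(z')}\int_0^\varrho\beta^2(y,s)\,\frac{ds}s\,d\mathfrak n(y)\leq J\varrho^k .
\end{equation}
The theorem states that then $\mathfrak n(B_\ell(z))\leq C(n)\max\{1,\sqrt J\}\,\ell^k$.

\begin{lemma}\label{lem:packing}
There are $\eta>0$ and $C$ with the following property. Let $r\leq\frac14$, and let $B_{\sigma_j}(y_j)$ be disjoint balls with $y_j=y_{p_j}\in B_r(x)$ and $r_{p_j}\leq\sigma_j\leq r$. If $\Theta(y_j,4r)-\Theta(y_j,\sigma_j)\leq\eta$ for all $j$, then $\sum_j\sigma_j^{n-1}\leq Cr^{n-1}$.
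\end{lemma}

\begin{proof}
Let $\mathfrak m_s=\sum_{\sigma_j\leq s}\sigma_j^k\delta_{y_j}$, and let $\Xi$ be the supremum of $\ell^{-k}\mathfrak m_\ell(B_\ell(z))$ over all $z$ and $\ell\leq r$. It is finite since $\sigma_j\geq r_*$. The total mass is at most $\Xi r^k$, so $\mathfrak m_s(B_s(z))\leq\Xi s^k$ for all $s>0$. We must bound $\Xi$.

Fix $z$ and $\ell\leq r$, and let $\mathfrak n$ be the restriction of $\mathfrak m_\ell$ to $B_\ell(z)$. Let $B_\varrho(z')\subset B_{2\ell}(z)$ and $s\leq\varrho$. For an atom $y_i$ of $\mathfrak n$ we have $\beta(y_i,s)=0$ unless $B_s(y_i)$ contains another atom. In that case disjointness gives $\sigma_j<s$ for all $y_j\in B_s(y_i)$, including $j=i$. Lemma~\ref{lem:approx} then yields
\[
\beta^2(y_i,s)\leq Cs^{-k}\int_{B_s(y_i)}\big(W(y_i,s)+W(y,s)\big)\,d\mathfrak m_s(y).
\]
Summing over $i$ and using the symmetry in the two points,
\[
\int_{B_\varrho(z')}\beta^2(y,s)\,d\mathfrak n(y)\leq C\,\Xi\int_{B_{2\varrho}(z')}W(y,s)\,d\mathfrak m_s(y).
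\]
For $\sigma_j\leq\varrho$, monotonicity gives $\int_{\sigma_j}^\varrho W(y_j,s)\frac{ds}s\leq\Theta(y_j,2\varrho)-\Theta(y_j,\sigma_j)\leq\eta$. Thus \eqref{eq:reif} holds with $J=C\eta\,\Xi^2$. Taking the supremum over $z$ and $\ell$, we get $\Xi\leq C\max\{1,\sqrt\eta\,\Xi\}$. For small $\eta$ this means $\Xi\leq C$.
\end{proof}

We fix this $\eta$.

\begin{lemma}\label{lem:split}
For every $\rho\in(0,\frac14)$ there is $\delta\in(0,\rho)$ with the following property. Let $p\in M$, $E\leq E_0$, $r_p\leq\sigma\leq\delta$ and $r_*\leq\delta\sigma$. Suppose that $\Theta(\cdot,3\sigma)\leq E$ on $B_{6\sigma}(y_p)$, and that
\[
Z=\{z\in B_{6\sigma}(y_p):\Theta(z,\delta\sigma)>E-\delta\}
\]
is not contained in the $\rho\sigma$-neighbourhood of any affine $(n-2)$-plane. Then $r_p<\sigma$ and $\Theta(y_p,\sigma)>E-\eta$.
\end{lemma}

\begin{proof}
Suppose that there are counterexamples with $\delta_i\to0$, possibly for different times $t_*$. Rescale each so that $\sigma=1$ and $y_{p_i}=0$, and write $\Theta_i$ for the rescaled density ratios. Then $|X_i(p_i,t)|\leq K_1\sqrt{|t|}$ for $t\leq-\delta_i^2$, and $\int_{-9}^0\oH_i^2dt\to0$. We use \eqref{eq:basic}, \eqref{eq:area} and the compactness theorem for immersions with bounded curvature and local area bounds (compare \cite[Section 3.2]{Mant}). A subsequence converges locally smoothly on $(-9,0)$ to a properly immersed, possibly disconnected, MCF. The area measures converge, and $p_i$ converges to a point $p_\infty$.

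We can choose $z_i^0,\dots,z_i^{n-1}\in Z_i$, each at distance at least $\rho$ from the affine span of the previous ones. After passing to a subsequence, their limits $z^0,\dots,z^{n-1}$ span an affine $(n-1)$-plane $L$. Since $\Theta_i(z_i^j,3)-\Theta_i(z_i^j,\delta_i)\leq\delta_i$, \eqref{eq:drop} shows that $S_{z^j}\equiv0$ on the limit for each $j$. Taking differences, $\nu$ is everywhere orthogonal to $L$. By completeness, each component of each time slice is the product of $L$ with a complete plane curve $\gamma$ satisfying $\kappa=\ip\gamma\nu/(2|t|)$, where $|\gamma|$ is the distance to $L$.

We need some elementary facts about such curves (compare \cite{AL}). Parametrise $\gamma$ by arclength on $\R$ and put $g=\frac12|\gamma|^2$. Differentiation shows that $\kappa e^{-g/(2|t|)}$ is constant and that $g''=1-2|t|\kappa^2$. Since $\kappa$ is bounded, either $\gamma$ is a line or $g$ is bounded. In the second case
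\begin{equation}\label{eq:curve}
\sup\kappa^2\geq\frac1{2|t|},\qquad\sup|\gamma|\leq2K\sqrt{|t|}.
\end{equation}
The first inequality holds because $g''$ cannot have a positive lower bound. For the second, take a sequence along which $g\to\sup g$ and $g'\to0$, so that $|\gamma|-2|t||\kappa|\to0$.

Consider the component containing $p_\infty$. At $t=-4$ it is not a hyperplane, since otherwise $p_i$ would be flat at scale $2>r_{p_i}$ for large $i$. It therefore lies within bounded distance of $L$ at $t=-4$, and by \eqref{eq:basic} it does so at all later times. So \eqref{eq:curve} holds on this component for all $t\in[-4,0)$.

At $t=-1$, the copy of $\gamma$ through $p_\infty$ has diameter at most $4K<2\Lambda$ and contains a point with $|A|>\frac12>\frac1\Lambda$. For large $i$, then, $p_i$ is not flat at scale $1$, and so $r_{p_i}<1$.

Letting $t\to0$ in $|X(p_\infty,t)|\leq K_1\sqrt{|t|}$ and \eqref{eq:curve}, we see that $0\in L$. The whole limit is thus invariant under translation by $z^0$. Gaussian integrals converge by \eqref{eq:area}, and therefore
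\[
\Theta_i(0,1)=\Theta_i(z_i^0,1)+o(1)\geq E_i-o(1).
\]
Both conclusions hold for large $i$, a contradiction.
\end{proof}

\subsection{The bound on the total curvature}

\begin{proof}[Proof of Theorem~\ref{thm:typeI}]
Let $m(B)=\int_{M_{t_*}\cap B}|A|\,d\mu$. Let $\rho\in(0,\frac14)$, to be fixed below, and take $\delta$ from Lemma~\ref{lem:split}. Constants called $C$ do not depend on $\rho$ or $\delta$. We say that $B_r(x)$ has \emph{level} $E$ if $r\leq\delta$ and $\Theta(\cdot,4r)\leq E$ on $B_{2r}(x)$. Put
\[
\mathcal B(E)=\sup\{r^{1-n}m(B_r(x)):B_r(x)\text{ has level }E\},\qquad\sup\emptyset=0 .
\]
By \eqref{eq:typeI} and \eqref{eq:area},
\begin{equation}\label{eq:trivial}
m(B_r(x))\leq Cr^n/r_* .
\end{equation}
So $\mathcal B(E)$ is finite. It vanishes for $E\leq0$. We claim that for $E\leq E_0$,
\begin{equation}\label{eq:recursion}
\mathcal B(E)\leq C\delta^{-1}+C\rho\,\mathcal B(E)+C\delta^{-2}\mathcal B(E-\delta).
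\end{equation}

\underline{Step 1}: A covering. Let $B_r(x)$ have level $E$. By \eqref{eq:rp} and \eqref{eq:area}, the points with $r_p>r/10$ contribute at most $Cr^{n-1}$ to $m(B_r(x))$. For any other $p$ with $y_p\in B_r(x)$, let $\sigma_p$ be the smallest $\sigma\in[r_p,r/10]$ with $\Theta(y_p,\sigma)\geq E-\eta$. If there is none, put $\sigma_p=r/10$. By continuity,
\begin{equation}\label{eq:stop}
\sigma_p=r_p\qquad\text{or}\qquad\Theta(y_p,\sigma_p)\leq E-\eta .
\end{equation}
Vitali's lemma gives disjoint balls $B_{\sigma_j}(y_j)$ from this family such that the balls $B_{5\sigma_j}(y_j)$ cover all these points $y_p$. At most $C$ of them have $\sigma_j=r/10$, and Lemma~\ref{lem:packing} applies to the others. Hence
\begin{equation}\label{eq:sum}
\sum_j\sigma_j^{n-1}\leq Cr^{n-1}.
\end{equation}

\underline{Step 2}: One ball of the covering. Write $y=y_j$ and $\sigma=\sigma_j$, and note that $B_{6\sigma}(y)\subset B_{2r}(x)$. If $r_*>\delta\sigma$, then \eqref{eq:trivial} gives $m(B_{5\sigma}(y))\leq C\delta^{-1}\sigma^{n-1}$. Otherwise \eqref{eq:stop} and Lemma~\ref{lem:split} show that the set $Z$ lies in the $\rho\sigma$-neighbourhood of an $(n-2)$-plane.

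The set of points of $B_{5\sigma}(y)$ within distance $\rho\sigma$ of $Z$ is covered by at most $C\rho^{2-n}$ balls of radius $\rho\sigma$ centred in this set. These balls have level $E$. The rest of $B_{5\sigma}(y)$ is covered by at most $C\delta^{-n-1}$ balls of radius $\delta\sigma/4$ centred in it. Their doubles lie in $B_{6\sigma}(y)\setminus Z$, so they have level $E-\delta$. Therefore
\[
m(B_{5\sigma}(y))\leq C\big(\rho\,\mathcal B(E)+\delta^{-2}\mathcal B(E-\delta)\big)\sigma^{n-1}.
\]
Summing with \eqref{eq:sum} proves \eqref{eq:recursion}.

\underline{Step 3}: Iteration. Fix $\rho$ so that $C\rho\leq\frac12$ in \eqref{eq:recursion}, and absorb the middle term. After at most $E_0/\delta+1$ iterations we obtain a bound on $\mathcal B(E_0)$ which is independent of $t_*$. Every ball of radius $\delta$ has level $E_0$, and by \eqref{eq:basic} a fixed number of such balls covers the flow. Hence $\int_{M_{t_*}}|A|\,d\mu$ is bounded independently of $t_*$. Since the area is bounded below, $\oH$ is bounded.
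\end{proof}

\begin{remark}
With $\oH$ replaced by $0$, the same proof bounds $\int_{M_t}|A|\,d\mu$ along any closed immersed type I MCF of hypersurfaces of dimension $n\geq2$.
\end{remark}

\section{Long time behaviour of immortal solutions}\label{sec:long}

In this section the only assumption is $T=\infty$. By Corollary~\ref{cor:linear} this implies $V_0\neq0$, so Theorem~\ref{thm:main} applies. By \eqref{eq:iso}, the limits $a_\infty=\lim|M_t|$ and $\lambda_\infty=\lim\lambda(t)$ are non-zero.

\begin{theorem}\label{thm:long}
Every closed VPMCF with $T=\infty$ remains in a bounded set and has the following properties.
\begin{enumerate}[label=\alph*)]
\item We have $\frac1t\int_0^t\oH^2d\tau\to\lambda_\infty^2$ and $\int_0^\infty(\mathcal I(M_t)-1)^2dt<\infty$. For every sequence $t_i\to\infty$ there are times $s_i$ with $s_i-t_i\to0$ and $\mathcal I(M_{s_i})\to1$.
\item Every sequence $t_i\to\infty$ has a subsequence along which $u_{t_i}\to u_\infty$ in $L^1$ and $\mu_{t_i}$ converges to the weight $\mu_\infty$ of an integral varifold $\mathbf V$. The limit has area $a_\infty$ and volume $\int u_\infty dx=V_0$. It has constant mean curvature in the sense that its first variation is
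\begin{equation}\label{eq:cmc}
\delta\mathbf V(\xi)=\lambda_\infty\int u_\infty\Div\xi\,dx .
\end{equation}
\item The centre of mass $\fint_{M_t}X\,d\mu$ converges as $t\to\infty$.
\end{enumerate}
\end{theorem}

\begin{proof}
a) Since $\mathcal I=\oH/\lambda$, the first two claims follow from Theorem~\ref{thm:main}. Let $\epsilon_i^2=i^{-1}+\int_{t_i}^\infty\cD\,dt$, and choose $s_i\in[t_i,t_i+\epsilon_i]$ with $\cD(s_i)\leq\epsilon_i$. Then $\oH(s_i)\to\lambda_\infty$ by \eqref{eq:close}.

b) The hypersurfaces $M_{s_i}$ lie in a fixed ball, and both their areas and $\int H^2d\mu=\cD+\oH^2|M_{s_i}|$ are bounded. Allard's compactness theorem \cite{Allard} and compactness in $BV$ give subsequential limits $\mathbf V$ and $u_\infty$, with no loss of area or volume. Passing to the limit in \eqref{eq:first} gives \eqref{eq:cmc}. For smooth $\phi$ we have $|\ddt\int\phi\,d\mu_t|\leq C(\sqrt\cD+\cD)$. Also $\|u_{s_i}-u_{t_i}\|_{L^1}\leq|M_0|\sqrt{\epsilon_i}$. So the limits along $t_i$ are the same.

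c) By Lemma~\ref{lem:conservation}, the vector $P=\int_{M_t}X\,d\mu-\lambda\int u_t\,x\,dx$ satisfies $|P'|\leq C\cD$, and so it has a limit $P_\infty$. Take any limit as in b), and insert the conformal field $\xi=2\ip xe x-|x|^2e$ into \eqref{eq:cmc}. The symmetric part of $D\xi$ is $2\ip xe$ times the identity, so
\[
n\int x\,d\mu_\infty=(n+1)\lambda_\infty\int u_\infty\,x\,dx .
\]
Hence $\int x\,d\mu_\infty=(n+1)P_\infty$, which does not depend on the sequence.
\end{proof}

\end{document}
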